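\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Complete Topological Constraint on Stable Knotted Vortex Filaments in Excitable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hopf invariant of the vortex filaments of a scroll wave is the sum of their linking and self-linking numbers. We determine which framed links can be the filaments of a stable scroll wave when the shape of the no-flux vessel may be chosen. The medium is a given homogeneous two-variable medium with a stable, nondegenerate wave on a ring. We prove that a framed link is the filament set, in a topological ball of the medium, of an exponentially stable periodic solution if and only if it obeys the Winfree--Strogatz exclusion principle. We also give the criterion for regions with handles. Every link type and every integer value of the Hopf invariant occur. In the excitable FitzHugh--Nagumo medium the solution can be chosen to have no other filament in the vessel.
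\end{abstract}

\maketitle

In a thick excitable medium a spiral wave becomes a scroll wave, which turns about a curve called its vortex filament. Such waves are seen in the Belousov--Zhabotinskii reaction \cite{winfree}, and their phase singularities organize cardiac fibrillation \cite{gray}. Filaments that avoid the walls form closed curves, and these may be knotted and linked. One would like to know which knots and links a medium can sustain.

Ren, Zhu and Duan \cite{rzd} expressed the Hopf invariant of filaments $\xi_1,\dots,\xi_N$ with charges $W_k$ through their self-linking and linking numbers,
\begin{equation}
H=\sum_k W_k^2SL(\xi_k)+\sum_{k\ne l}W_kW_lLk(\xi_k,\xi_l).\label{H}
\end{equation}
They suggested that this formula points to a constraint on the filaments, and left its form open. One constraint is known: the exclusion principle of Winfree and Strogatz \cite{ws}, which forces $H=0$ in a ball. It reappears as the vanishing helicity of superfluid vortices \cite{helicity}, and a related rule governs pinning \cite{pertsov}. These rules do not use the dynamics, so they do not say which links can last. The evidence on that question comes from simulations \cite{sim,binysh} and the eikonal approximation \cite{eikonal}. In a survey of FitzHugh--Nagumo knots with up to eight crossings, most did not settle to a stable state \cite{binysh}. Knotted zero lines have been constructed for other equations \cite{berry,eps}, without asymptotic stability. We know of no published proof that a two-variable medium has a stable scroll wave with a knotted filament. In this letter we prove that, once the vessel may be chosen, the exclusion principle is the only constraint, even for exponentially stable periodic waves. The kinetics is left unchanged.

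We consider the system
\begin{equation}
\partial_tu=f(u,v)+D_u\nabla^2u,\quad \partial_tv=g(u,v)+D_v\nabla^2v\label{rd}
\end{equation}
with no-flux walls, smooth kinetics $F=(f,g)$ and $D_u>0$. Either $D_v>0$, or $D_v=0$ and $g=\alpha u-\gamma v+g_0$ with $\alpha\ne0$ and $\gamma>0$. The second case includes the FitzHugh--Nagumo and Barkley models. We identify $w=(u,v)$ with $u+iv$. Our main assumption is that the medium supports reentry.

(H1) On a ring of some length $\ell$, Eq.~(\ref{rd}) has a nonconstant wave $z(s,t)=p(2\pi s/\ell+\omega t)$, with $p$ of period $2\pi$ and $\omega\neq0$. Its linearization in the comoving frame has an algebraically simple eigenvalue zero, and all other eigenvalues have negative real part.

Let $\bar p$ be the mean of $p$. As in Ref.~\cite{rzd}, the filaments are the zero lines of a complex field $Z=w-(u^*+iv^*)$, and we take $u^*+iv^*=\bar p$. The lowest nonzero harmonic of $p-\bar p$ can be written $Be^{in\theta}$, with $n\geq1$ and $B$ a real-linear map of $\mathbb C$. Put $p_\sigma=\exp(\sigma\partial_\theta^2)p$. We use two conditions on the loop $p$.

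(H2) $B$ is invertible.

(H3) $p_\sigma(\theta)\ne\bar p$ for all $\sigma\ge0$ and all $\theta$.

After reflecting the ring we may suppose $\det B>0$. Condition (H3) serves only to exclude additional filaments. We verify all three conditions for the FitzHugh--Nagumo medium after the proof.

We begin with the topological rule, which is essentially that of Ref.~\cite{ws}. Let $K\subset\mathbb R^3$ be a compact connected region with smooth connected boundary. Suppose that $Z\ne0$ on $\partial K$ and that the zeros of $Z$ in $K$ are regular, that is, $\nabla u\times\nabla v\neq0$ there. They form a link $L=\xi_1\cup\dots\cup\xi_N$. We orient it by $\nabla u\times\nabla v$, so that all $W_k=1$. Pushing $\xi_k$ off along a surface of constant phase gives its framing and the number $SL(\xi_k)$.

Let $X$ be $K$ with thin open tubes about $L$ removed. By Alexander duality, the winding of $\arg Z$ along a loop in $X$ is its linking number with a fixed integral cycle in the complement of $X$. Testing on meridians shows that this cycle is $L+\Gamma$, with $\Gamma$ outside $K$. The phase is constant on each pushed-off curve, so for every $k$
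\begin{equation}
SL(\xi_k)+\sum_{l\ne k}Lk(\xi_k,\xi_l)+Lk(\xi_k,\Gamma)=0.\label{rule}
\end{equation}
Summing over $k$ and using Eq.~(\ref{H}) gives
\begin{equation}
H=-Lk(L,\Gamma).\label{HG}
\end{equation}
Conversely, let a framed link $L$ inside $K$ obey Eq.~(\ref{rule}) for some $\Gamma$. The class $Lk(\cdot,L+\Gamma)$ is represented by a smooth map $X\to S^1$. On the boundary of each tube this map is homotopic to the angle measured from the framing. Extending it radially into the tubes gives a smooth $\zeta:K\to\mathbb C$ whose regular zero set is the framed link $L$.

Our task is to replace $\zeta$ by a stable solution of Eq.~(\ref{rd}). The vessel will consist of a thin coil in which the ring wave circulates, a network of channels that filters this wave, and a small chamber containing the link. Stabilizing patterns by the shape of the domain is an idea of Matano \cite{matano}, applied to Ginzburg--Landau vortices in Ref.~\cite{gl}. Our limits are of the thin-domain type \cite{thin}. The scheme of approximating a model function and using the robustness of its zeros follows Enciso and Peralta-Salas \cite{eps}. There are five steps, and the parameters of each are fixed before the next begins.

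We say that a function \emph{carries} $L$ if its zero set is regular and is a small deformation of the framed link $L$, and if it is bounded away from zero outside each neighborhood of that set. By the implicit function theorem, this property survives perturbations that are uniformly small and $C^1$-small near $L$. For perturbations harmonic near $L$, uniform smallness is enough. Corners of domains are always rounded on the scale of the pieces they join. We use freely the Harnack, local boundedness and maximum principle estimates for Neumann problems \cite{gt}.

Firstly, we make $\zeta$ harmonic. Extend it to a smooth function of compact support, and write it as the Newtonian potential of the density $-\nabla^2\zeta$. Discard the density within a small distance $a$ of $L\cup\partial K$. The change is $C^1$-small, since a bounded density has been removed from a set of small volume. Then divide space into cubes of side $\delta\ll a$, and move the charge of each cube to its center. Call the resulting potential $\psi_0$.

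At points at least $\delta^2$ from all centers, the last change is $O(\delta)$. Indeed, each of the nearest cubes contributes $O(\delta)$, and a cube at a larger distance $r$ contributes $O(\delta^4/r^2)$. This change is also harmonic near $L$. Remove from $K$ the balls of radius $\delta^2$ about the charged centers, together with disjoint thin tunnels that join them to the exterior and avoid $L$. This only pushes fingers into $K$. The remaining region $K_1$ is therefore isotopic to $K$ by an isotopy fixing a neighborhood of $L$. The function $\psi_0$ is harmonic near $K_1$ and carries $L$ on $K_1$.

Secondly, we supply the boundary flux of $\psi_0$ through finitely many ducts without creating zeros. Fix a smooth real function $\chi$ of integral one, supported inside $K_1$. For $y\in\partial K_1$, let $G(x,y)$ be the Neumann function defined by $\nabla_x^2G=\chi$, $\partial_\nu G=\delta_y$ and $\int G\chi\,dx=0$. It is real, continuous for $x\ne y$, and $O(|x-y|^{-1})$. With $q=\partial_\nu\psi_0$ and a constant $c$,
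\begin{equation}
\psi_0(x)=c+\int_{\partial K_1}G(x,y)q(y)\,dS_y .
\end{equation}
We split the flux as
\begin{equation}
q=q^++q^-,\qquad q^\pm=\tfrac12q\pm iA\psi_0,
\end{equation}
where $A>\max_{\partial K_1}|q/\psi_0|$. Each of $q^\pm$ then makes an angle of at least $\pi/4$ with the line $\mathbb R\psi_0$.

Divide $\partial K_1$ into patches of a new small diameter $\delta$. Mark two points in each patch, so that all marked points $x_m$ are at least $\delta/C$ apart, with $C$ independent of $\delta$. Give the two points of a patch the charges $q_m=\int_{\rm patch}q^\pm dS$. Then $\sum q_m=0$ and $q_m=O(\delta^2)$. For small $\delta$ the angle condition gives
\begin{equation}
|\psi_0(x_m)+tq_m|\ge d:=\tfrac12\min_{\partial K_1}|\psi_0|\quad(t\in\mathbb R).\label{line}
\end{equation}
If $x_m$ is the marked point nearest to $x\in K_1$, then uniformly in $x$
\begin{equation}
c+\sum_{m'\ne m}q_{m'}G(x,x_{m'})\to\psi_0(x)\quad(\delta\to0).\label{riem}
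\end{equation}
This holds because the terms with $|x-x_{m'}|<r$ total $O(r+\delta)$, while the others form a Riemann sum of a continuous integrand.

Fix a small $\delta$. At each $x_m$ attach a \emph{duct}: a tube of radius $\rho$ that follows an arc outside $K_1$ and opens into an infinite circular cone. The ducts are disjoint, and the cones have disjoint sets of directions. Call the resulting domain $V$. In a cone, a bounded harmonic function with no flux through the wall has a limit $a_0$ at infinity and approaches it at the rate $1/r$. Its spherical mean is exactly
\begin{equation}
a_0-a_1/r,\label{mean}
\end{equation}
where $a_1$ is the outward flux divided by the solid angle.

Let $G_m$ be the bounded real solution of $\nabla^2G_m=\chi$ in $V$ with unit flux through cone $m$, no flux through the walls or the other cones, and $\int G_m\chi=0$. It exists by the Lax--Milgram lemma. We claim that, as $\rho\to0$, $G_m\to G(\cdot,x_m)$ uniformly on $K_1$ away from $x_m$, and $G_m\to G(x_{m'},x_m)$ uniformly on each duct $m'\ne m$.

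To see this, add a constant so that $\inf G_m=0$. Consider any duct $m'$ together with a small half-ball about $x_{m'}$. By Eq.~(\ref{mean}) and the maximum principle, the infimum of $G_m$ on this set is attained on the hemisphere. For $m'\neq m$ so is the supremum. Thus $G_m$ vanishes at some point of $K_1$ outside the half-balls. Harnack's inequality now bounds $G_m$ away from the marked points, uniformly in $\rho$. Any limit is a nonnegative solution with isolated singularities. These are at worst poles, with strengths fixed by the fluxes \cite{gs}, so the limit is $G(\cdot,x_m)$ plus a constant. The bounds by hemispheres extend the convergence to the ducts $m'\ne m$, which proves the claim.

Now put $\psi=c+\sum q_mG_m$. It is harmonic because $\sum q_m=0$. By the claim and Eq.~(\ref{riem}), $\psi-q_mG_m$ is close to $\psi_0(x)$ at points $x\in K_1$ whose nearest marked point is $x_m$. It is close to $\psi_0(x_m)$ on duct $m$. Since $G_m$ is real, Eq.~(\ref{line}) gives $|\psi|\ge d/2$ on all ducts and on a layer along $\partial K_1$ whose width is independent of $\delta$. Outside this layer $q_mG_m=O(\delta^2)$ for small $\rho$. Hence, for small $\delta$ and then small $\rho$, the function $\psi$ carries $L$ on all of $\overline V$. Its limits $\psi_m$ in the cones are nonzero, and
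\begin{equation}
\psi=\sum_m\psi_mh^V_m .\label{psi}
\end{equation}
Here $h_m^V$ is the bounded no-flux harmonic function with limit one in cone $m$ and zero in the others.

Thirdly, we build a network that turns the ring wave into the signals that Eq.~(\ref{psi}) requires. As $\sigma\to\infty$,
\begin{equation}
p_\sigma(\theta)-\bar p=e^{-n^2\sigma}[Be^{in\theta}+o(1)].
\end{equation}
For small $\beta>0$ choose $\sigma_m>0$ and $\theta_m$ with $e^{-n^2\sigma_m+in\theta_m}=\beta\psi_m$. Then, uniformly in the phase $\tau$,
\begin{equation}
p_{\sigma_m}(\theta_m+\tau)-\bar p=\beta[B(e^{in\tau}\psi_m)+o(1)].\label{sig}
\end{equation}
By (H2), $B(e^{in\tau}\psi)$ carries $L$ for every $\tau$. We fix $\beta$ so small that the relative error in Eq.~(\ref{sig}) is well within the tolerance of this compact family.

Take a resistor network with nodes $(k,j)$, where $0\leq k\leq k_{\max}$, $j$ is an integer modulo an odd number $Q$, and $2\pi^2k_{\max}/Q^2\approx1+\max\sigma_m$. The terminal $(0,j)$ is held at the potential $p(2\pi j/Q+\tau)$. Join $(k,j)$ to $(k-1,j\pm1)$ by edges of conductance $\kappa^k$. By Kirchhoff's law, each potential is the mean of the two preceding ones up to $O(\kappa)$. In the limit $\kappa\to0$, layer $k$ therefore multiplies the $\nu$th harmonic of $p$ by $\cos^k(2\pi\nu/Q)$.

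It follows that, for large $Q$ and then small $\kappa$, the potential at $(k,j)$ is uniformly as close as we wish to
\begin{equation}
p_\sigma(2\pi j/Q+\tau),\qquad\sigma=2\pi^2k/Q^2 .\label{node}
\end{equation}
For each $m$ we choose a node, the $m$th \emph{tap}, that approximates $(\sigma_m,\theta_m)$. Adjacent nodes have nearly equal potentials. So under (H3) the potential stays away from $\bar p$ along every edge, for all $\tau$.

To realize the network, place the terminals in order on a horizontal circle about the origin, and the other nodes at generic points inside the corresponding sphere. Dilate by a large factor $\Lambda$. Replace the nodes by unit balls, and the edges by disjoint straight cylinders. Their cross sections are small and fixed, and are chosen so that area divided by length is proportional to the prescribed conductance. Give each terminal a narrow infinite cone pointing radially outward.

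At a further generic point place the \emph{chamber} $\Lambda^{-2}V$, with its cones cut off at unit length and capped. Join cap $m$ to tap $m$ by a chain of cylinders, counting the bends as nodes. Call the whole domain $V'$. Let $h_j$ be its bounded no-flux harmonic function with limit one in the cone of terminal $j$ and zero in the others.

Comparison with a function that is linear along the cylinders and constant elsewhere shows that $\int|\nabla h_j|^2=O(\Lambda^{-1})$. Hence $h_j$ oscillates by $O(\Lambda^{-1/2})$ on each ball, each cap and each unit length of cylinder. By Sobolev's inequality it is within $O(\Lambda^{-1/2})$ of its limit on each terminal and its cone. Its cross-sectional mean is exactly affine along each cylinder, and the fluxes balance at each node. The flux into each cone of the chamber is $O(\Lambda^{-2})$, because the mean (\ref{mean}) lies in $[0,1]$ for $C\Lambda^{-2}<r<1$.

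The node values thus satisfy Kirchhoff's equations up to $O(\Lambda^{-1/2})$, and each cap takes the value of its tap in the limit. By the maximum principle, $h_j$ in the chamber tends uniformly to the combination of the $h^V_m$ with these tap values. Put
\begin{equation}
\Psi(y,\tau)=\sum_jp(2\pi j/Q+\tau)h_j(y).
\end{equation}
By Eqs.~(\ref{psi}), (\ref{sig}) and (\ref{node}), in the coordinates of $V$,
\begin{equation}
\beta^{-1}(\Psi-\bar p)\approx B(e^{in\tau}\psi)\label{Psi}
\end{equation}
uniformly in the chamber, within the chosen tolerance. We fix a large $\Lambda$. Then $\Psi-\bar p$ carries $L$ in the chamber for every $\tau$. Under (H3) it is bounded away from zero on the rest of $\overline{V'}$.

Fourthly, we attach $V'$ to a coil. Take a smooth simple closed plane curve of length $\ell/Q$ that contains a vertical segment through the origin. Wind $Q$ times alongside it at distance $b\epsilon$, turning about it by $2\pi/Q$ in each lap, away from that segment. Adjust the base curve by $O(\epsilon)$ so that the total length is $\ell$. Lap $j$ then passes vertically through the point at distance $b\epsilon$ from the origin in the direction of terminal $j$, at arclength $s_j=j\ell/Q+O(\epsilon)$. For a large $b$ depending only on $Q$, the tube of radius $\epsilon$ about this curve is embedded.

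The vessel $\Omega_\epsilon$ is this tube together with $\epsilon^3V'$, each terminal cone being continued until it enters its lap. The cones are chosen beforehand to be narrow enough for this. We call the part of $\epsilon^3V'$ with $|x|<\epsilon$ the \emph{core}, and the remaining parts of the cones the \emph{collars}.

Let $\Pi$ average a continuous function on $\overline\Omega_\epsilon$ over the cross sections of the tube. For a continuous function $\vartheta$ on the ring, let $E\vartheta$ equal $\vartheta(s)$ on the tube and $\sum_j\vartheta(s_j)h_j(x/\epsilon^3)$ on the core, with interpolation by a cutoff in the collars. Both operators have norm one in the supremum norm $\|\cdot\|$, and $\Pi E=1$. Let $P^\epsilon_t$ and $P_t$ be the heat semigroups of the vessel and the ring. We shall show that
\begin{equation}
\|P_t^\epsilon-EP_t\Pi\|\to0\quad(\epsilon\to0)\label{heat}
\end{equation}
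locally uniformly in $t>0$.

Use the measure $d\mu=dx/\pi\epsilon^2$, whose total mass is bounded. By the Cauchy--Schwarz inequality, $\Pi$ is uniformly bounded from $H^1(\mu)$ to $H^1$ of the ring. Cut the tube into pieces of length about $\epsilon$, and join each collar to its piece. On each piece the scale-invariant Sobolev--Poincar\'e inequality gives
\begin{equation}
\|\varphi-\Pi\varphi\|_{L^6(dx)}\le C\|\nabla\varphi\|_{L^2(dx)} .
\end{equation}
The fixed domain $V'$ satisfies the scale-invariant inequality $\|\varphi\|_{L^6}\le C\|\nabla\varphi\|_{L^2}$ for functions of bounded support. With a cutoff across the collars, this bounds the $L^6$ norm on the core by $\|\nabla\varphi\|_{L^2}$ and the $L^6$ norm on the collars. Summing, we find
\begin{equation}
\|\varphi\|_{L^6(\mu)}\le C\|\varphi\|_{H^1(\mu)}
\end{equation}
with $C$ independent of $\epsilon$.

Consequently $P_t^\epsilon:L^2(\mu)\to L^\infty$ is bounded uniformly in $\epsilon$, for $t$ in compact subsets of $(0,\infty)$ \cite{davies}. Let $\varphi=P^\epsilon_t\varphi_0$ with $\|\varphi_0\|\le1$. Writing $\nabla^2P^\epsilon_t=P^\epsilon_{t/2}\nabla^2P^\epsilon_{t/2}$ and using the spectral theorem, we get
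\begin{equation}
\|\nabla^2\varphi\|+\|\varphi\|_{H^1(\mu)}\le C_t .\label{bd}
\end{equation}
The oscillation of $\varphi$ on each piece is then at most
\begin{equation}
C\epsilon^{-1/2}\|\nabla\varphi\|_{L^2(dx)}+C\epsilon^2\|\nabla^2\varphi\|=O(\epsilon^{1/2}).
\end{equation}
So $\varphi-E\Pi\varphi\to0$ uniformly on the tube and collars. On the core this difference has bounded Laplacian. By the maximum principle and the Sobolev inequality of $V'$, it exceeds its bound on the collars by at most $C({\rm volume})^{2/3}=O(\epsilon^2)$. Thus $\|\varphi-E\Pi\varphi\|\to0$.

It remains to identify $\Pi\varphi$. Take any sequence $\epsilon\to0$ and any data with $\|\varphi_0\|\leq1$. Along a subsequence, $\Pi\varphi_0$ converges weak-$*$. By Eq.~(\ref{bd}), $\Pi\varphi$ converges locally uniformly for $t>0$ along a further subsequence. Test the heat equation with $E\vartheta$ for smooth $\vartheta$, and note that $\int_0^\infty\|\nabla\varphi\|^2_{L^2(\mu)}dt\le C$.

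Off the tube, both the $\mu$-measure and the $\mu$-Dirichlet integral of $E\vartheta$ are $O(\epsilon)$. On the tube the metric is a product up to a factor $1+O(\epsilon)$. The limit of $\Pi\varphi$ is therefore the solution of the heat equation on the ring whose initial value is the weak-$*$ limit. The functions $P_t\Pi\varphi_0$ converge uniformly to the same solution. This proves Eq.~(\ref{heat}).

Fifthly, we pass to the nonlinear equation. Cut off the nonlinear terms far from the loop $p$, so that $F$ has bounded first and second derivatives. This will not affect the solutions we find. Let $S_t$ be the semiflow of Eq.~(\ref{rd}) on $C(\overline\Omega_\epsilon)^2$, and let $R_t$ be the propagator of the linearization about $z$ on the ring. Put $T_0=2\pi/|\omega|$. If $D_v=0$, let $J$ be the projection onto the $v$ component. Otherwise omit all terms containing $J$.

By Duhamel's formula, $R_t$ is norm continuous for $t>0$, and $R_{T_0}-e^{-\gamma T_0}J$ is compact. Moreover $R_{T_0}$ is the time-$T_0$ map of the comoving linearization. So (H1) implies that $1$ is a simple eigenvalue of $R_{T_0}$, and that the rest of its spectrum lies in a disc of radius less than one.

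Since $Ez$ is constant on cross sections, $\Pi F(Ez)=F(z)$. By Eq.~(\ref{heat}), $Ez(t)$ therefore satisfies Duhamel's formula for each diffusing component, up to a bounded error that tends to zero locally uniformly in $t>0$. If $D_v=0$ it satisfies the affine $v$ equation exactly. Gronwall's inequality gives, for $T_0/2\le t\le2T_0$ and $\|w-Ez(0)\|=O(\eta)$,
\begin{equation}
\|S_t(w)-Ez(t)\|\le C\|w-Ez(0)\|+o(1).\label{c0}
\end{equation}
The same argument applies to the linearized equation, because $\Pi F'(Ez)=F'(z)\Pi$. It gives
\begin{align}
&\|S'_t(w)-\mathcal R_t\|\le C\eta+o(1),\label{c1}\\
&\mathcal R_t=ER_t\Pi+e^{-\gamma t}J(1-E\Pi).\nonumber
\end{align}
The last term describes the part of a nondiffusing $v$ that is not determined by its cross-sectional averages. From now on we let first $\epsilon\to0$ and then $\eta\to0$.

The splitting ${\rm ran}\,E\oplus\ker\Pi$ has uniformly bounded projections. The operator $\mathcal R_{T_0}$ acts as $R_{T_0}$ on the first summand and as $e^{-\gamma T_0}J$ on the second. Let $\lambda$ be the left eigenvector of $R_{T_0}$ for the eigenvalue $1$, normalized by $\lambda(\dot z(0))=1$. Put $Y=E\dot z(0)$ and
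\begin{equation}
\Phi_T(w)=w-S_T(w)+\lambda\Pi(w-Ez(0))\,Y
\end{equation}
for $|T-T_0|\le\eta$. By Eq.~(\ref{c1}), on the ball of radius $2\|Y\|\eta$ about $Ez(0)$, the derivative $\Phi_T'$ is within $o(1)$ of
\begin{equation}
\mathcal A=1-\mathcal R_{T_0}+Y\lambda\Pi .
\end{equation}
This operator has a uniformly bounded inverse, and $\mathcal AY=Y$. By Eq.~(\ref{c0}), $\Phi_T(Ez(0))=-(T-T_0)Y+o(\eta)$. Hence $w\mapsto w-\mathcal A^{-1}\Phi_T(w)$ is a contraction of the ball. Its fixed point depends continuously on $T$ and equals
\begin{equation}
w_T=Ez(0)+(T-T_0)Y+o(\eta).
\end{equation}
The number $\lambda\Pi(w_T-Ez(0))=T-T_0+o(\eta)$ changes sign, so it vanishes for some $T$. For that $T$ we have $S_T(w_T)=w_T$. By Eq.~(\ref{c0}), this periodic solution is uniformly close to $Ez(t)$ over a full period, and in particular is not stationary.

Its monodromy operator is within $o(1)$ of $\mathcal R_{T_0}$. The resolvent of $\mathcal R_{T_0}$ is bounded uniformly in $\epsilon$ on closed sets that avoid its spectrum. So the monodromy has one simple eigenvalue near $1$, and the rest of its spectrum lies in a smaller disc. That eigenvalue equals $1$, because the time derivative of the solution is an eigenfunction. For a semilinear equation with sectorial linear part, these spectral properties imply exponential orbital stability with asymptotic phase \cite{henry}. The theorem applies here on $C(\overline\Omega_\epsilon)^2$, also when $D_v=0$.

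We can now locate the filaments. In the core, $Ez(t)=\Psi(x/\epsilon^3,\omega t)+O(\epsilon)$. On the tube and collars, $Ez(t)$ is close to values of $p$. In the variables $x/\epsilon^3$ and $t/\epsilon^6$, each diffusing component solves a heat equation with a bounded source. It is therefore uniformly bounded in $C^{1,1/2}$ in space near the link. If $D_v=0$, the periodic $v$ is an affine function of an exponentially weighted time average of $u$, and obeys the same bound.

By interpolation, the convergence to $\Psi$ holds in $C^1$ near the link. So $Z$ carries $L$ in the chamber at all times, and under (H3) it has no other zeros. By Eq.~(\ref{Psi}), its phase surfaces turn about the filaments, so the solution is a scroll wave. Together with the necessity of Eq.~(\ref{rule}), this proves our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (H1) and (H2). Let $K\subset\mathbb R^3$ be a compact connected region with smooth connected boundary, and let $L$ be an oriented framed link in its interior. The following statements are equivalent.}

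\emph{(a) Equation (\ref{rule}) holds for all $k$, with some integral cycle $\Gamma$ outside $K$.}

\emph{(b) There are a smooth bounded vessel $\Omega$, a region $\tilde K\subset\overline\Omega$, and a time-periodic no-flux solution of Eq.~(\ref{rd}) that is exponentially orbitally stable in the supremum norm, with the following property. At every time $Z$ is nonzero on $\partial\tilde K$ and has only regular zeros in $\tilde K$, and $\tilde K$ with its framed filaments is ambient isotopic to $(K,L)$.}

\emph{In that case $H=-Lk(L,\Gamma)$. If (H3) also holds, the solution can be chosen to have no other zero in $\overline\Omega$.}
\medskip

When $K$ is a ball, $\Gamma$ links nothing inside it, and (a) is exactly the exclusion principle. Every oriented link satisfies it for one framing. Hence every knot and link is a stable filament set lying in a ball of the medium, away from the walls. When $K$ is a thin neighborhood of $L$ and some connecting arcs, $\Gamma$ may be any combination of meridians. Then every framing occurs, and $H$ takes every integer value.

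Let us verify the hypotheses in concrete media. We use Sturm's theorem: for a nonzero solution of the heat equation on a circle, the number of zeros never increases, and it drops at every multiple zero \cite{angenent}. A solution of mean zero that starts with two simple zeros therefore keeps exactly two simple zeros. Its first harmonic is nonzero, since otherwise it would eventually have at least four zeros.

Suppose that $p$ winds once about $\bar p$ with nonvanishing angular velocity. Then the preceding remark applies to every real linear functional of $p-\bar p$, which gives (H2) with $n=1$. If $p_\sigma(\theta)=\bar p$, a functional annihilating $p_\sigma'(\theta)$ would have a multiple zero. So (H3) holds too.

Suppose instead that $D_v=0$. Along the wave,
\begin{equation}
\omega\,\partial_\theta v=\alpha(u-u^*)-\gamma(v-v^*),
\end{equation}
and $p_\sigma$ obeys the same relation. The Fourier coefficients of order $n$ of $u$ and $v$ have the nonreal ratio $(\gamma+in\omega)/\alpha$, so (H2) is automatic. A point with $p_\sigma=\bar p$ would be a multiple zero of the smoothed $v-v^*$. So (H3) holds whenever $v$ crosses its mean exactly twice, transversally.

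Now take the excitable FitzHugh--Nagumo kinetics
\begin{equation}
f=u(1-u)(u-a_*)-v,\qquad g=\alpha(u-\gamma_0v),
\end{equation}
with $D_u=1$, $D_v=0$, $0<a_*<1/2$, small $\gamma_0>0$, and sufficiently small $\alpha>0$. This system has a fast pulse that is spectrally stable with a simple zero eigenvalue \cite{pulse}. The pulse is accompanied by periodic waves of every large period $\ell$. Over one period these differ from it in $C^1$ by an amount exponentially small in $\ell$. They are spectrally stable, and zero is simple on the ring of length $\ell$ \cite{trains}. This is (H1).

The pulse leaves the rest state along its one-dimensional unstable manifold and returns along the slow manifold. Its $v$ component is positive, and $v'/v$ has nonzero limits at both ends. The mean of $v$ over the periodic wave is of exact order $1/\ell$. This level is reached only in the two tails, where $|v'|\geq 1/(C\ell)$ exceeds the exponentially small error. It is therefore crossed exactly once in each tail, transversally, and (H3) follows. Thus the whole theorem holds for this medium. At $\alpha=0.01$, a stable ring pulse has been established by Arioli and Koch \cite{ak}, so the equivalence of (a) and (b) holds for their parameters as well.

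In summary, the constraint behind the Hopf formula (\ref{H}) is Eq.~(\ref{rule}), and no further restriction on the framed link holds in all vessels, even for stable periodic scroll waves. Our vessels depend on the link and have many thin channels and handles. The knot is much smaller than the wavelength, and the oscillation around it has small amplitude. The theorem therefore does not decide which knots are stable in a box or in an unbounded medium, where simulations suggest a much shorter list \cite{binysh}. It does show that an obstruction found there cannot be a purely topological rule for Eq.~(\ref{rd}) valid in every vessel.

\begin{thebibliography}{99}
\bibitem{winfree} A. T. Winfree, Science \textbf{181}, 937 (1973).
\bibitem{gray} R. A. Gray, A. M. Pertsov, and J. Jalife, Nature \textbf{392}, 75 (1998).
\bibitem{rzd} J.-R. Ren, T. Zhu, and Y.-S. Duan, \emph{Topological aspect of knotted vortex filaments in excitable media}, arXiv preprint (December 2007).
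\bibitem{ws} A. T. Winfree and S. H. Strogatz, Nature \textbf{311}, 611 (1984); Physica D \textbf{13}, 221 (1984).
\bibitem{helicity} H. Salman, arXiv:1706.03257; H. Kedia, D. Kleckner, M. W. Scheeler, and W. T. M. Irvine, arXiv:1708.01526.
\bibitem{pertsov} A. M. Pertsov, M. Wellner, M. Vinson, and J. Jalife, Phys. Rev. Lett. \textbf{84}, 2738 (2000).
\bibitem{sim} P. M. Sutcliffe and A. T. Winfree, Phys. Rev. E \textbf{68}, 016218 (2003); F. Maucher and P. Sutcliffe, Phys. Rev. E \textbf{96}, 012218 (2017).
\bibitem{binysh} J. Binysh, C. A. Whitfield, and G. P. Alexander, Phys. Rev. E \textbf{99}, 012211 (2019), arXiv:1809.04567.
\bibitem{eikonal} S. McDermott, A. J. Mulholland, and J. Gomatam, Proc. R. Soc. A \textbf{458}, 2947 (2002).
\bibitem{berry} M. V. Berry and M. R. Dennis, Proc. R. Soc. A \textbf{457}, 2251 (2001).
\bibitem{eps} A. Enciso and D. Peralta-Salas, Adv. Math. \textbf{249}, 204 (2013); Commun. Math. Phys. \textbf{387}, 1111 (2021).
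\bibitem{matano} H. Matano, Publ. RIMS Kyoto Univ. \textbf{15}, 401 (1979).
\bibitem{gl} S. Jimbo and Y. Morita, J. Differential Equations \textbf{128}, 596 (1996); J. A. Montero, P. Sternberg, and W. P. Ziemer, Commun. Pure Appl. Math. \textbf{57}, 99 (2004).
\bibitem{thin} J. K. Hale and G. Raugel, J. Math. Pures Appl. \textbf{71}, 33 (1992); P. Kuchment and H. Zeng, J. Math. Anal. Appl. \textbf{258}, 671 (2001).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Ch.~8. The Neumann versions follow by reflection.
\bibitem{gs} D. Gilbarg and J. Serrin, J. Analyse Math. \textbf{4}, 309 (1956).
\bibitem{davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, 1989), Theorem 2.4.2.
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981), Theorem 8.2.3.
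\bibitem{angenent} S. Angenent, J. Reine Angew. Math. \textbf{390}, 79 (1988).
\bibitem{pulse} C. K. R. T. Jones, Trans. Amer. Math. Soc. \textbf{286}, 431 (1984); E. Yanagida, J. Math. Biol. \textbf{22}, 81 (1985).
\bibitem{trains} R. A. Gardner, J. Reine Angew. Math. \textbf{491}, 149 (1997); B. Sandstede and A. Scheel, J. Differential Equations \textbf{172}, 134 (2001).
\bibitem{ak} G. Arioli and H. Koch, Nonlinear Anal. \textbf{113}, 51 (2015).
\end{thebibliography}

\end{document}
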